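\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\jl}{\langle\ell\rangle}
\newcommand{\dv}{\operatorname{div}}

\title{Optimal High-Order Extended Finite Element Methods\\ for Curved Cracks in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent\textbf{Key words.} Crack problems, unfitted mesh, extended finite element, high order, edge asymptotics, stress intensity factors

\smallskip
\noindent\textbf{AMS subject classifications.} 65N12, 65N15, 65N30, 35C20, 74R10\par}

\begin{abstract}
We prove that the extended finite element (XFE) method converges with optimal order, for every polynomial degree $p$, for smooth non-planar cracks with curved fronts in a three-dimensional isotropic elastic body. The mesh is quasi-uniform and unfitted, the Lam\'e coefficients may vary, and nothing is assumed about the solution near the crack. The key is a regularity theorem: the four classical branch functions, which were designed for the leading singularity of a straight crack, generate the whole singular expansion at a curved front. If they are multiplied by finite elements of degree $q$, the order of convergence in energy is exactly $\min\{p,q+3/2\}$. We also construct a reduced XFE space with only $O(h^{-1})$ front unknowns. It gives order $p$, a stiffness matrix with condition number $O(h^{-2})$, and stress intensity factors of order $p-1/2$ without postprocessing. No constant depends on how the crack cuts the mesh.
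\end{abstract}

\section{Introduction}

Extended finite element (XFE) methods resolve a discontinuity by enlarging the finite element space instead of fitting the mesh. For elliptic problems with a closed smooth interface, Wang, Xiao and Xu \cite{WXX} proved that XFE spaces of any degree $p$ give an energy error $O(h^p)$, uniformly in the position of the interface, if the solution is piecewise $H^{p+1}$. We refer to \cite{HH} for the linear case and to \cite{BHLZ} for later work. This regularity is lost when the interface ends inside the domain. That is the case of a crack, for which the method was invented \cite{BB,MDB}. We consider the problem
\begin{equation}\label{pde}
\left\{\begin{array}{rcll}
-\dv\sigma(u)&=&f&\mbox{in }\Omega_\Gamma:=\Omega\setminus\Gamma,\\
\sigma(u)^\pm\boldsymbol n&=&g^\pm&\mbox{on the two faces of }\Gamma,\\
u&=&0&\mbox{on }\partial\Omega,
\end{array}\right.
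\qquad \sigma(u)=2\mu\,\varepsilon(u)+\lambda(\dv u)I .
\end{equation}
Here $\Omega\subset\mathbb R^3$ is a bounded Lipschitz polyhedron, $\varepsilon(u)$ is the symmetric gradient, and $\lambda,\mu\in C^\infty(\overline\Omega)$ satisfy $\mu>0$ and $3\lambda+2\mu>0$. The crack $\Gamma\subset\Omega$ is a compact, connected, oriented $C^\infty$ surface with unit normal $\boldsymbol n$ and nonempty boundary $\Sigma$, the crack front. Neither $\Gamma$ nor $\Sigma$ need be planar.

At distance $r$ from the front, $u$ behaves like $r^{1/2}$. Piecewise polynomials on a quasi-uniform mesh then converge like $h^{1/2}$, whatever their degree, even if they may jump across $\Gamma$. The remedy of Belytschko and Black \cite{BB} is to add finite element multiples of the four branch functions
\begin{equation}\label{branch}
\sqrt r\sin\tfrac\theta2,\qquad \sqrt r\cos\tfrac\theta2,\qquad \sqrt r\sin\tfrac\theta2\sin\theta,\qquad \sqrt r\cos\tfrac\theta2\sin\theta .
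\end{equation}
It was observed in \cite{Bechet,Laborde} that this should be done in a zone of fixed size. In two dimensions, error estimates for linear elements were proved in \cite{CLR,NRC,ShenLew}. In three dimensions, the best result that we know is due to Cui, Zhang, Banerjee and Babu\v ska \cite{CZBB}. They prove the rate $O(h)$ for planar cracks, with a method whose scaled condition number is $O(h^{-2})$. Non-planar cracks \cite{ACB,MGB}, curved fronts \cite{PDJG} and higher orders \cite{BPD,Laborde} have been studied numerically, and the reported high-order rates have not been consistently optimal; see the discussion in \cite{ZG}. We know of no error estimate in three dimensions of order higher than one, and of none for a non-planar crack.

The first obstacle is analytic. The functions \eqref{branch} describe the leading term at a straight crack. Curvature, torsion and the variation of the solution along the front create further singular terms of every order. Costabel, Dauge and Duduchava \cite{CDD} showed for general elliptic systems that these terms have the form $r^{k+1/2}\psi(\theta)$, without logarithms. For the XFE method one needs to know whether they are smooth multiples of \eqref{branch}. We prove that they all are, if $(r,\theta)$ are Euclidean polar coordinates in the normal planes of the front (Theorem \ref{structure}). Related scalar results are the expansion of harmonic functions at a flat slit by De Silva and Savin \cite{DS} and the asymptotics of two-valued harmonic functions in \cite{Don}.

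This leads to the following results, for body forces in $H^{p-1}$ and face loads that are traces of $H^p$ functions. This is the regularity of the data that one needs for smooth problems.
\begin{itemize}
\item The classical XFE method, with elements of degree $p$ and with \eqref{branch} multiplied by elements of degree $q\ge1$, has energy error $O(h^{\min\{p,q+3/2\}})$, and gains one order in $L^2$ (Theorem \ref{classical}).
\item The barrier $q+3/2$ is attained (Theorem \ref{sharp}). Thus the method is optimal if and only if $q\ge p-1$. The usual linear partition of unity suffices for quadratic elements, but not for cubic ones.
\item A reduced space with $O(h^{-1})$ front functions also has optimal order. It has an explicit basis with condition number $O(h^{-2})$ and $O(h^{-3})$ nonzero matrix entries. Its coefficients approximate the stress intensity factors with order $p-1/2$ (Theorem \ref{reduced}).
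\end{itemize}

Several tools are borrowed. The exclusion of logarithms by a change of sign between the two faces comes from \cite{CDD}. The frequency-dependent cut-off in \eqref{Kdef} is standard in edge asymptotics \cite{Dauge}. Enrichment by global singular functions goes back to \cite{FGW}, and it was combined with Fourier series along a straight edge in \cite{CJKLZ}. The reduced space also uses cell aggregation \cite{BVM} and the subtraction of an interpolant from the enrichment \cite{BaBa}.

Section 2 introduces the spaces and a norm-equivalence property. Section 3 determines the structure of the solution at the front. Section 4 contains the stability, approximation and error estimates.

\section{XFE schemes for crack problems}

\subsection{Notation}

We write $\|\cdot\|_k$ for the norm of $H^k(\Omega_\Gamma)$, for scalar and vector fields alike. Gradients are taken off the crack. The loads $g^\pm$ are the traces of a function $g\in H^1(\Omega_\Gamma)^3$, where $+$ is the side into which $\boldsymbol n$ points. This includes traction-free and pressurized cracks. Let $\mathcal V=\{v\in H^1(\Omega_\Gamma)^3: v|_{\partial\Omega}=0\}$. The solution $u\in\mathcal V$ of \eqref{pde} is defined by
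\begin{equation}\label{weak}
\int_{\Omega_\Gamma}\sigma(u):\varepsilon(v)=\int_{\Omega}f\cdot v-\int_\Gamma(g^+\cdot v^+-g^-\cdot v^-),\qquad\forall v\in\mathcal V .
\end{equation}
The set $\Omega_\Gamma$ is connected and is a finite union of Lipschitz domains. Hence the form is coercive by Korn's inequality. Fix a neighborhood $\Omega_\partial$ of $\partial\Omega$ in $\Omega$, away from $\Gamma$, and put, for integers $m\ge1$,
\[
M_m=\|f\|_{m-1}+\|g\|_m+\|u\|_{H^{m+1}(\Omega_\partial)} .
\]
The last term only excludes singularities at the edges and corners of $\partial\Omega$. For $L^2$ estimates, and only for these, we assume that
\begin{equation}\label{H2}
\|u\|_{H^2(\Omega_\partial)}\le C\|f\|_0\qquad\mbox{whenever }g=0 .
\end{equation}
This holds if the Dirichlet problem for the uncracked body is $H^2$-regular.

To simplify the notation, let $\Sigma$ be a single closed curve $\gamma(s)$ with arclength parameter $s\in\T=\mathbb R/2\pi\mathbb Z$. Several components are treated one at a time. Along $\Sigma$ let $e_1$ be the outer conormal of $\Gamma$, $e_2=\boldsymbol n$ and $e_3=\gamma'$. Fix $R>0$ so small that
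\[
x=\gamma(s)+z_1e_1(s)+z_2e_2(s),\qquad |z|<2R,
\]
are smooth coordinates on a tube in $\Omega\setminus\Omega_\partial$, in which
\[
\Gamma=\{z_2=\beta(s,z_1),\ z_1\le0\},\qquad \beta\in C^\infty,\quad\beta=O(z_1^2).
\]
The graph of $\beta$ for $z_1>0$ continues $\Gamma$ to a larger surface $\widetilde\Gamma$. Write $\zeta=z_1+iz_2=re^{i\theta}$, where $\theta$ is continuous off $\Gamma$ and vanishes on the positive $z_1$-axis.

A \emph{monomial} is one of the functions
\[
S=\zeta^{a+1/2}\bar\zeta^{\,b},\qquad a,b\in\mathbb Z,\quad b\ge0,
\]
or the complex conjugate of one. Its \emph{degree} is $\delta_S=a+b+1/2$. Monomials change sign from one face of $\Gamma$ to the other. Those of degree $\delta$ have the angular frequencies $\pm(\delta-2b)$, which are distinct because $2\delta$ is odd. So the monomials are linearly independent, also modulo polynomials in $z$.

Let $\G_m$ consist of the monomials with $a\ge-1$ and $0<\delta_S<m$, together with their conjugates. It has $m(m+3)$ elements. The set $\G_1$ consists of $\zeta^{1/2}$, $\zeta^{-1/2}\bar\zeta$ and their conjugates, and spans the same space as \eqref{branch}. Every $S\in\G_m$ factors as
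\begin{equation}\label{factor}
S=FP,\qquad F\in\G_1,\quad P\mbox{ a homogeneous polynomial in $z$ of degree }\delta_S-\tfrac12 .
\end{equation}

Fix a smooth function $\chi$ with $\chi=1$ on $[0,R/4]$ and $\chi=0$ on $[R/2,\infty)$. Let $\jl=\max\{1,|\ell|\}$. A function $c=\sum_\ell\hat c_\ell e^{i\ell s}$ on the front is extended to $\Omega$ by
\begin{equation}\label{Kdef}
\K c=\sum_{\ell\in\mathbb Z}\hat c_\ell\,\chi_\ell,\qquad \chi_\ell=e^{i\ell s}\chi(\jl r).
\end{equation}

\subsection{XFE spaces and schemes}

Let $\{\mathcal T_h\}$ be conforming, shape-regular and quasi-uniform partitions of $\Omega$ into closed tetrahedra, unrelated to $\Gamma$. We assume $h\le h_0$, with $h_0$ small in terms of the geometry and the mesh constants. Constants hidden in $\lesssim$ and $\simeq$ may depend on $\Omega$, $\Omega_\partial$, $\Gamma$, $\lambda$, $\mu$, $R$, $\chi$, the mesh constants, and the polynomial and Sobolev orders. They do not depend on $h$, on the data, or on the position of the crack in the mesh.

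Let $V_h^p$ be the Lagrange space of degree $p\ge1$ with zero boundary values, and let $N_i$ be its nodal basis. Near $\Gamma$, let $H=\pm1$ on the two sides of $\widetilde\Gamma$. The node $x_i$ is \emph{enriched} if $\operatorname{supp}N_i$ meets $\Gamma$ but not $\widetilde\Gamma\setminus\Gamma$. Put
\[
V_h^\Gamma=V_h^p+\operatorname{span}\{HN_i: x_i\mbox{ is enriched}\}.
\]
A function in $V_h^\Gamma$ is specified by two values at each enriched node, one for each side, and by one value at every other node. For $q\ge1$, let $W_h^q$ be spanned by the nodal basis functions of $V_h^q$ whose nodes lie in $\{r<R\}$. The \emph{classical XFE space} is
\[
X_h=\Big(V_h^\Gamma+\sum_{F\in\G_1}F\,W_h^q\Big)^3 .
\]

For the second space we first remove the small cuts. Call an element \emph{uncut} if it does not meet $\Gamma$, and call the nodes of uncut elements \emph{free}. The values $v(x_i)$ at the free nodes determine $v\in V_h^\Gamma$ on all uncut elements. To each remaining nodal value assign an uncut element $K'$ within distance $Ch$ of the node, lying on the corresponding side of $\widetilde\Gamma$ if the node is enriched. Let $V_h^a\subset V_h^\Gamma$ consist of the functions for which each such value is obtained by extrapolating the polynomial $v|_{K'}$. This space has a basis $N_i^a$ indexed by the interior free nodes, with supports of diameter $O(h)$. By scaling,
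\begin{equation}\label{agg}
\|v\|_0^2\simeq h^3\sum_{x_i\ \rm free}|v(x_i)|^2,\qquad\|\nabla v\|_0\lesssim h^{-1}\|v\|_0,\qquad v\in V_h^a .
\end{equation}
With $L=\lfloor1/h\rfloor$, the \emph{reduced XFE space} is
\[
Y_h=\big(V_h^a+\operatorname{span}\{S\chi_\ell:\ S\in\G_p,\ |\ell|\le L\}\big)^3 .
\]

Both spaces lie in $\mathcal V$. The two schemes are the Galerkin methods for \eqref{weak} on $X_h$ and on $Y_h$, with exact integration. They contain no penalty parameter. We use complex coefficients for convenience. The spaces are closed under conjugation, so the discrete solution $u_h$ is real.

For $v\in H^1(\Omega_\Gamma)$ vanishing on $\partial\Omega$, define $\Pi_hv\in V_h^a$ as follows. Its value at an interior free node is that of the $L^2$ projection of $v$ onto the polynomials of degree $p$ on a fixed uncut element containing the node.

\begin{lemma}\label{clement}
Each $K\in\mathcal T_h$ lies in a ball $B_K$ of radius $O(h)$ such that
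\[
\|\nabla(v-\Pi_hv)\|_{L^2(K)}\lesssim h^{l-1}|v|_{H^l(B_K\cap\Omega_\Gamma)},\qquad1\le l\le p+1 .
\]
\end{lemma}
\begin{proof}
Away from $\Gamma$ this is the estimate of \cite{SZ}. Near $\Gamma$, there is a ball $B$ of radius $Ch$ with $\|\nabla\Pi_hv\|_{L^2(K)}\lesssim h^{-1}\|v\|_{L^2(B)}$. The operator reproduces polynomials of degree $p$ on $K$. If $\operatorname{dist}(K,\Sigma)\ge C'h$ with $C'$ large, it also reproduces functions that are given by a different polynomial on each side of $\Gamma$. After flattening $\widetilde\Gamma$ and $\Sigma$, the set $B\setminus\Gamma$ lies in two half-balls of radius $O(h)$ in the latter case. Otherwise it lies in a slit ball of radius $O(h)$ centered on the front. Poincar\'e's inequality holds with constant $O(h)$ on these sets, and hence on their preimages. Iterating it gives the Bramble--Hilbert lemma there, and the estimate follows.
\end{proof}

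\subsection{Norm-equivalence property}

The analysis in \cite{WXX} bounds a polynomial by its restriction to a subset of comparable size. We need an analogue for monomials. It is used in the normal discs $D(s,t)=\{|z|<t\}\setminus\Gamma$ with $s$ fixed. These discs are flat, so finite element functions are piecewise polynomials in $z$ on them.

\begin{lemma}\label{slice}
Fix integers $p'$, $n_0$ and finite sets $\G'\subset\G$ of monomials of positive degree. Let $t\le R$. Suppose that $D(s,t)$ is the union of at most $n_0$ measurable pieces, on each of which
\[
\nabla_zv=\nabla_z\Big(P+\sum_{S\in\G}b_SS\Big),\qquad\deg P\le p' .
\]
Suppose also that the constants $b_S$ with $S\in\G'$ are the same on all pieces. Then, uniformly in $s$, $t$ and the pieces,
\[
\sum_{S\in\G'}t^{\delta_S}|b_S|\lesssim\|\nabla_zv\|_{L^2(D(s,t))}.
\]
\end{lemma}
\begin{proof}
Scale to $t=1$. Some piece has area at least $\pi/n_0$. Regard it as a subset $A$ of the connected surface $\mathcal D=\{0<r<1,\ |\theta|<2\pi\}$. The fields $w=\nabla_z(P+\sum b_SS)$ form a finite-dimensional space of real-analytic functions in $L^2(\mathcal D)$, and $w$ determines the $b_S$. It therefore suffices to prove $\|w\|_{L^2(\mathcal D)}\lesssim\|w\|_{L^2(A)}$ uniformly in $A$.

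If this failed, compactness would give $w\ne0$ and sets $A_j$ with $|A_j|\ge\pi/n_0$ and $\|w\|_{L^2(A_j)}\to0$. The zero set of $w$ has measure zero, so $|\{|w|<\epsilon\}|<\pi/(2n_0)$ for some $\epsilon>0$. Then $\|w\|^2_{L^2(A_j)}\ge\epsilon^2\pi/(2n_0)$, a contradiction.
\end{proof}

\section{Structure of the solution at the crack front}

\subsection{A plane problem}

Let $D_t=\{y\in\mathbb R^2:|y|<t\}\setminus\{y_1\le0,\ y_2=0\}$ and $\xi=y_1+iy_2$. Let $\cS(k,b)$ be the span of the monomials $\xi^{k-j+1/2}\bar\xi^{\,j}$, $0\le j\le b$, and their conjugates. For $n\ge0$ and $B\ge3$ put
\[
Z^n_B=H^n(D_t)\oplus\bigoplus_{k=-1}^{n-2}\cS(k,3k+B),
\]
with the norm of the direct sum. The sum is direct, since a nonzero element of $\cS(k,b)$ belongs to $H^n(D_t)$ exactly when $k\ge n-1$.

Differentiation maps $\cS(k,b)$ to $\cS(k-1,b)$, and multiplication by $y_i$ maps it to $\cS(k+1,b+1)$. By Taylor's formula, multiplication by a smooth function $\alpha$ is therefore bounded on $Z_B^n$. Moreover, the maps
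\begin{equation}\label{maps}
\nabla:Z_B^{n+1}\cap H^1\to Z^n_{B+3},\qquad\quad \alpha\,\cdot:Z^n_{B+3}\to Z^n_{B+1}\quad\mbox{if }\alpha(0)=0,
\end{equation}
are bounded, the second with norm $O(\|\alpha\|_{C^{n+1}})$.

Let $A_0$ be the elasticity tensor with constant Lam\'e coefficients, acting on three-component fields that depend only on $y$. It describes plane strain for $(W_1,W_2)$ and antiplane shear for $W_3$. Consider
\begin{equation}\label{plane}
\int_{D_t}A\nabla W:\nabla V=\int_{D_t}(f\cdot V+G:\nabla V)
\end{equation}
for all $V\in H^1(D_t)^3$ that vanish near the circle $|y|=t$.

\begin{lemma}\label{planelem}
Let $n\ge1$, $B\ge3$, and let $A$ be smooth with $A(0)=A_0$. Suppose that $W\in H^1(D_t)^3$ solves \eqref{plane} with $f\in Z^{n-1}_{B+4}$ and $G\in Z^n_{B+1}$. Then $W\in Z^{n+1}_B$ on a smaller slit disc, with norm at most
\[
C\big(\|W\|_{H^1}+\|f\|_{Z^{n-1}_{B+4}}+\|G\|_{Z^n_{B+1}}\big).
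\]
The radius and $C$ are uniform for $A$ in a bounded subset of $C^\infty$ and Lam\'e coefficients in a compact admissible set.
\end{lemma}
\begin{proof}
We may take all data real. In Steps 1 and 2 we assume $A=A_0$ and $t=2$, and prove the assertion on $D_{3/2}$. The radius is decreased slightly several times without comment. Each construction below is linear and bounded, which gives the estimate.

We use the Kolosov--Muskhelishvili representation \cite{Musk}. Every solution of the homogeneous plane strain equations in a slit disc has the form
\begin{equation}\label{KM}
\begin{aligned}
2\mu(W_1+iW_2)&=\kappa\varphi(\xi)-\psi(\bar\xi)-(\xi-\bar\xi)\overline{\varphi'(\xi)},\\
\sigma_{22}-i\sigma_{12}&=\varphi'(\xi)+\psi'(\bar\xi)+(\xi-\bar\xi)\overline{\varphi''(\xi)},
\end{aligned}
\end{equation}
with $\varphi,\psi$ holomorphic and $\kappa=(\lambda+3\mu)/(\lambda+\mu)$. Conversely, every such pair gives a solution. A harmonic $W_3$ has the similar form $i\mu W_3=\varphi(\xi)-\psi(\bar\xi)$, with $\sigma_{23}=\varphi'(\xi)+\psi'(\bar\xi)$.

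\emph{Step 1: singular data.} Let $0\le k\le n-1$ and $b=3k+B-2$. Let $f\in\cS(k-2,b)$ and $G\in\cS(k-1,b)$, with $f=0$ if $k=0$. With $\nabla=(\partial_1,\partial_2,0)$ we have
\begin{gather*}
\Delta(\xi^{a+3/2}\bar\xi^{\,j+1})=4(a+\tfrac32)(j+1)\,\xi^{a+1/2}\bar\xi^{\,j},\\
\big(\mu\Delta+(\lambda+\mu)\nabla\dv\big)\big((\lambda+2\mu)\Delta-(\lambda+\mu)\nabla\dv\big)=\mu(\lambda+2\mu)\Delta^2 .
\end{gather*}
Hence $-\dv(A_0\nabla W^*)=f-\dv G$ has a solution $W^*\in\cS(k,b+2)$.

The choices $\varphi=c\,\xi^{k+1/2}$, $\psi=0$ in \eqref{KM} and $W_3=c'\operatorname{Re}\xi^{k+1/2}$ give homogeneous solutions in $\cS(k,1)$. Their tractions on the upper face are arbitrary vector multiples of $|y_1|^{k-1/2}$. Adding one of them, we make the normal component of $A_0\nabla W^*-G$ vanish on the upper face. It then vanishes on the lower face too, because all monomials change sign. Functions that vanish near the tip are dense in $H^1(D_2)$, so $W^*$ solves \eqref{plane}. Subtracting such solutions, we may assume $f\in H^{n-1}$ and $G\in H^n$.

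\emph{Step 2: regular data.} Let $W'$ solve \eqref{plane} with trial and test functions in $H^1_0$ of the \emph{unslit} disc. Difference quotients in $y_1$ and the equation show that $W'\in H^{n+1}$ in the upper and lower half-discs. Interior regularity applies across the positive axis. Thus $W'\in H^{n+1}$ in the slit disc.

The difference $W-W'$ solves the homogeneous equations. Testing with functions that are continuous across the slit shows that its tractions on the two faces coincide. They are traces of the normal component of $G-A_0\nabla W'\in H^n$.

Represent $W-W'$ by \eqref{KM}; the third component is treated in the same way. The function $\varphi'$ is a combination of first derivatives of $W-W'$, so it lies in $L^2$. Cauchy's estimate gives
\begin{equation}\label{cauchy}
\|y_2\Theta'\|_{L^2(D_{t'})}\lesssim\|\Theta\|_{L^2(D_t)}\qquad\mbox{for holomorphic }\Theta\mbox{ and }t'<t,
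\end{equation}
so $\psi'\in L^2$ as well. Away from the tip, $W-W'$ is $H^2$ up to the faces, and we may take traces in \eqref{KM}. This gives
\[
(\varphi')^++(\psi')^-=(\varphi')^-+(\psi')^+=\mathsf t\quad\mbox{on the slit},\qquad\mathsf t\in H^{n-1/2}(\mathbb R).
\]
Hence $\varphi'-\psi'$ has no jump. Being in $L^2$, it is holomorphic in the whole disc. The sum $\Theta=\varphi'+\psi'$ satisfies $\Theta^++\Theta^-=2\mathsf t$.

We construct a holomorphic solution $\Theta_1\in H^n$ of the last relation. By linearity let $\mathsf t$ be real. Let $w\in H^1(D_2)$ be the variational solution of $\Delta w=0$ with $w=0$ on the circle and $\partial_2w=\mathsf t^{(n)}$ on both faces. It exists because $\mathsf t^{(n)}\in H^{-1/2}(\mathbb R)$ acts on the jump of the test function, whose extension by zero lies in $H^{1/2}(\mathbb R)$. By uniqueness $w$ is odd in $y_2$. So $\Theta_0=\partial_2w+i\partial_1w\in L^2$ is holomorphic and satisfies $\Theta_0^++\Theta_0^-=2\mathsf t^{(n)}$. An $n$-fold primitive of $\Theta_0$, corrected by a polynomial, is the required $\Theta_1$.

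Now $\xi^{1/2}(\Theta-\Theta_1)$ has no jump and lies in $L^2$, so it is holomorphic in the disc. Therefore
\[
\varphi',\psi'\in H^n+\operatorname{span}\{\xi^{k-1/2}:0\le k\le n-1\}.
\]
By \eqref{KM} and \eqref{cauchy}, $W\in H^{n+1}+\bigoplus_{k=0}^{n-1}\cS(k,1)$.

\emph{Step 3: variable coefficients.} Dilate a small disc to $D_2$ and multiply $W$ by a cut-off function supported in $|y|<1$. The commutator terms are supported away from the tip, where $W\in H^{n+1}$ by standard regularity. So they may be absorbed in $f$ and $G$. We may then assume that $A-A_0$ is supported in $|y|<5/4$ and is as small as we wish in $C^{n+1}$.

Let $\mathcal R(f,G)$ solve \eqref{plane} with $A_0$ on $D_2$, with zero values on the circle. Then $W$ is a fixed point of
\[
V\mapsto\mathcal R\big(f,\,G-(A-A_0)\nabla V\big)\big|_{D_{3/2}} .
\]
This map is a contraction on $H^1(D_{3/2})$. By \eqref{maps} and Steps 1 and 2, it is also a contraction on $Z^{n+1}_B\cap H^1$. The two fixed points coincide.
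\end{proof}

\subsection{Four branch functions suffice}

Lemma \ref{planelem} allows more and more negative powers of $\xi$ as the degree grows. The next lemma excludes them in the Euclidean variable $\zeta$. Differential operators with smooth coefficients act on formal series of monomials through the Taylor series of the coefficients in $\zeta$ and $\bar\zeta$.

\begin{lemma}\label{formal}
Let $U=\sum c_{ab}(s)\,\zeta^{a+1/2}\bar\zeta^{\,b}$ be a formal series with $c_{ab}\in C^\infty(\T)^3$, $b\ge0$, $a+b\ge0$, and finitely many terms of each degree. If $\dv\sigma(U)=0$, then $c_{ab}=0$ for $a\le-2$.
\end{lemma}
\begin{proof}
We use a reduction known from unique continuation \cite{AITY}. Put $\vartheta=\dv U$. The equation and its divergence read
\begin{gather*}
\mu\Delta U+(\lambda+\mu)\nabla\vartheta+2\varepsilon(U)\nabla\mu+\vartheta\nabla\lambda=0,\\
(\lambda+2\mu)\Delta\vartheta+2\nabla\mu\cdot\Delta U+2\nabla(\lambda+\mu)\cdot\nabla\vartheta+2\nabla^2\mu:\varepsilon(U)+\vartheta\Delta\lambda=0 .
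\end{gather*}
Eliminate $\Delta U$ from the second equation. The Cartesian components of $V=(U,\vartheta)$ then satisfy $\Delta V+Q_1V=0$, where $Q_1$ is a first-order system with smooth coefficients.

Write $e_1'=-k_1e_3+\tau e_2$, $e_2'=-k_2e_3-\tau e_1$ and $J=1-k_1z_1-k_2z_2$. Then $\nabla=e_1\partial_{z_1}+e_2\partial_{z_2}+e_3\Lambda$ and
\begin{equation}\label{laplace}
\Delta=4\partial_\zeta\partial_{\bar\zeta}-J^{-1}(k_1\partial_{z_1}+k_2\partial_{z_2})+\Lambda^2,\qquad
\Lambda=J^{-1}\big(\partial_s-i\tau(\zeta\partial_\zeta-\bar\zeta\partial_{\bar\zeta})\big).
\end{equation}
The operator $\Lambda$ lowers neither $a$ nor $a+b$. Hence
\[
4\partial_\zeta\partial_{\bar\zeta}V+QV=0,
\]
where $Q$ lowers each of $a$ and $a+b$ by at most one.

Let $v_{ab}$ be the coefficients of $V$. They vanish unless $a+b\ge-1$. Suppose that $v_{ab}\not\equiv0$ for some $a\le-2$, and choose such a pair with $a+b$ minimal. Then $b\ge1$. Consider the coefficient of $\zeta^{a-1/2}\bar\zeta^{\,b-1}$ in the equation. The first term contributes $4(a+\frac12)\,b\,v_{ab}\not\equiv0$. The term $QV$ involves only those $v_{a'b'}$ with $a'\le a$ and $a'+b'<a+b$, and these vanish by minimality. This is a contradiction.
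\end{proof}

Near the front we flatten the crack by $y=(z_1,\,z_2-\beta(s,z_1))$. A neighborhood of the front in $\Omega_\Gamma$ becomes $\T\times D$, where $D$ is a small slit disc.

\begin{theorem}\label{structure}
Let $m\ge1$ and $M_m<\infty$. Then the solution of \eqref{pde} has the form
\begin{equation}\label{decomp}
u=u_0+\sum_{S\in\G_m}S\,\K c_S,\qquad\|u_0\|_{m+1}+\sum_{S\in\G_m}\|c_S\|_{H^{m-\delta_S}(\T)}\lesssim M_m .
\end{equation}
The vector-valued coefficients $c_S$ do not depend on $m$. They are characterized by
\begin{equation}\label{slicewise}
u-\sum_Sc_S(s)\,S\in L^2(\T;H^{m+1}(D)).
\end{equation}
\end{theorem}
\begin{proof}
Away from $\Sigma$, standard interior and Neumann regularity bounds the $H^{m+1}$ norm of $u$ up to the faces. There each sum $\K c$ has a bounded number of nonzero terms. So we work on $\T\times D$, and shrink $D$ when necessary. All norms below are bounded by $C(\|f\|_{m-1}+\|g\|_m)$.

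\emph{Step 1: derivatives along the front.} Multiply $u$ by a cut-off function of $|y|$, and let $U$ be the vector of its components in the frame $e_1,e_2,e_3$. Write the integral over the faces in \eqref{weak} as the volume integral of a $y_2$-derivative. Then $U$ solves a second-order variational problem on $\T\times D$ with smooth coefficients and right-hand side
\[
\int_{\T\times D}(\tilde f\cdot V+\tilde G:\nabla_yV),\qquad\tilde f\in H^{m-1},\quad\tilde G\in H^m .
\]
The form satisfies G\aa rding's inequality, and the domain is invariant under translation in $s$. Difference quotients give
\begin{equation}\label{tang}
W_j:=\partial_s^jU\in H^1(\T\times D),\qquad0\le j\le m .
\end{equation}

\emph{Step 2: expansion in the normal planes.} Integrate by parts in $s$ and differentiate $j\le m-1$ times in $s$. For almost every $s$, the function $W_j(s,\cdot)$ solves \eqref{plane} with a smooth tensor $A(s,y)$. Here $A(s,0)$ is the tensor $A_0$ with the Lam\'e coefficients at $\gamma(s)$. The data $f_j$ and $G_j$ are combinations, with smooth coefficients, of the following functions:
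\begin{align*}
f_j:&\quad\partial_s^j\tilde f,\qquad W_i\ \ (i\le j+2),\qquad\nabla_yW_i\ \ (i\le j+1);\\
G_j:&\quad\partial_s^j\tilde G,\qquad W_i\ \ (i\le j+1),\qquad\nabla_yW_i\ \ (i\le j-1).
\end{align*}

We claim that, whenever $j+n\le m$, we have $W_j\in L^2(\T;Z_B^{n+1})$ for some $B$ independent of the data. For $n=0$ this is \eqref{tang}. We use induction on $n$ and, for fixed $n$, on $j$. The cases $n-1$ and $n-2$ give $f_j\in L^2(\T;Z_B^{n-1})$ for some $B$; if $n=1$, use $W_{j+2}\in L^2$ from \eqref{tang}. The case $n-1$, and the case $n$ for $i<j$, give $G_j\in L^2(\T;Z^n_B)$ for some $B$. Lemma \ref{planelem}, applied for each $s$, proves the claim.

Take $j=0$ and $n=m$, and return to Cartesian components. We obtain
\[
u=v+\sum_Tb_T(s)\,T(y),\qquad v\in L^2(\T;H^{m+1}(D)),\quad b_T\in L^2(\T),
\]
where $T$ runs over a fixed finite set of monomials in $\xi$ with $0<\delta_T<m$.

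\emph{Step 3: regularity of the coefficients.} For $w\in H^{m+1}(D_t)$ and constants $b_T$,
\[
\sum_Tt^{\delta_T}|b_T|\lesssim\Big\|\nabla\Big(w+\sum_Tb_TT\Big)\Big\|_{L^2(D_t)}+t^m|w|_{H^{m+1}(D_t)} .
\]
For $t=1$ this follows from the Bramble--Hilbert lemma and linear independence modulo polynomials. The general case follows by scaling. Apply it to the $\ell$-th Fourier coefficient in $s$, with $t\simeq\jl^{-1}$:
\[
\jl^{m-\delta_T}|\hat b_{T,\ell}|\lesssim\jl^m\|\nabla_y\hat u_\ell\|_{L^2(D)}+|\hat v_\ell|_{H^{m+1}(D)} .
\]
By \eqref{tang}, the right side is square summable. Thus $b_T\in H^{m-\delta_T}(\T)$.

Since $\xi=\zeta-i\beta$, we have
\[
\xi^{a+1/2}\bar\xi^{\,b}=\zeta^{a+1/2}(1-i\beta/\zeta)^{a+1/2}(\bar\zeta+i\beta)^b .
\]
Expand this using $\beta=O(z_1^2)$. Each $T$ becomes a finite sum of monomials $S$ in $\zeta$ with $\delta_T\le\delta_S<m$ and coefficients smooth in $s$, plus a remainder that is bounded in $H^{m+1}(D)$ uniformly in $s$. This proves \eqref{slicewise} with $c_S\in H^{m-\delta_S}(\T)$, for a finite set of monomials that may be larger than $\G_m$. A nontrivial combination of monomials of degree less than $m$ is not in $H^{m+1}(D)$. Hence the $c_S$ are unique and independent of $m$.

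\emph{Step 4: the remainder.} Put $u_0=u-\sum S\K c_S$. Fix $S$ and write $\delta=\delta_S$, $c=c_S$. In the coordinates $(s,y)$ we have $|\partial_s^i\partial_y^\alpha S|\lesssim r^{\delta-|\alpha|}$ and $|\partial_s^i\partial_y^\alpha r|\lesssim r^{1-|\alpha|}$. For a function $w(s,r)$, the chain rule gives
\[
|\partial_s^j\partial_y^\alpha(Sw)|\lesssim r^{\delta-|\alpha|}\sum_{i\le j}\ \sum_{l\le j+|\alpha|}|r^l\partial_r^l\partial_s^iw| ,
\]
where the derivatives on the right refer to the variables $(s,r)$. By Parseval's identity, for $j,|\alpha|\le m+1$,
\begin{align*}
\|\partial_s^j(S\K c)\|_{L^2}^2&\lesssim\sum_\ell|\hat c_\ell|^2\jl^{2j}\int_0^{R/\jl}r^{2\delta+1}\,dr\lesssim\|c\|^2_{H^{m-\delta}},\\
\|\partial_y^\alpha(S(\K c-c))\|_{L^2}^2&\lesssim\sum_\ell|\hat c_\ell|^2\int_{R/(4\jl)}^\infty r^{2\delta-2m-1}\,dr\lesssim\|c\|^2_{H^{m-\delta}} .
\end{align*}
The first bound and \eqref{tang} give $u_0\in H^{m+1}(\T;L^2(D))$. The second bound and \eqref{slicewise} give $u_0\in L^2(\T;H^{m+1}(D))$. The mixed derivatives are controlled by the interpolation inequality
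\[
\jl^{m+1-k}\|w\|_{H^k(D)}\lesssim\jl^{m+1}\|w\|_{L^2(D)}+\|w\|_{H^{m+1}(D)},
\]
applied to the Fourier coefficients. Hence $u_0\in H^{m+1}(\T\times D)$.

\emph{Step 5: only $\G_m$ occurs.} First let $f,g\in H^\infty(\Omega_\Gamma)=\bigcap_kH^k(\Omega_\Gamma)$. Steps 1--4 then apply for every $m$. So all $c_S$ are smooth, and $S(\K c_S-c_S)$ vanishes to infinite order at the front. Thus $u-\sum_{\delta_S<m}c_SS\in H^{m+1}$, and $\dv\sigma(\sum_{\delta_S<m}c_SS)\in H^{m-1}$ near $\Sigma$. All terms of degree less than $m-2$ in the latter expression must vanish. Since $m$ is arbitrary, the full series $\sum c_SS$ solves the homogeneous Lam\'e system formally.

The system preserves the family of monomials $\zeta^{a+1/2}\bar\zeta^{\,b}$, and also the conjugate family. By linear independence, the two parts of the series are formal solutions separately. Lemma \ref{formal} shows that $c_S=0$ unless $a\ge-1$.

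The $c_S$ depend continuously on $(f,g)\in H^{m-1}\times H^m$, so it remains to note that $H^\infty(\Omega_\Gamma)$ is dense in $H^k(\Omega_\Gamma)$. Indeed, near the front the translates $v(s,y_1+\epsilon,y_2)$ converge to $v$ as $\epsilon\downarrow0$. They are $H^k$ in a full neighborhood of $\Sigma$, where they can be mollified. Elsewhere one approximates on each side of $\Gamma$ separately.
\end{proof}

The three stress intensity factors are linear combinations, with known smooth coefficients, of the components of the $c_S$ with $\delta_S=1/2$.

\section{Error Analysis}

We start with three bounds for the singular terms. Put $\rho=r+h$.

\begin{lemma}\label{modes}
Let $S=FP\in\G_m$ as in \eqref{factor}, with $m\le p$ and $\delta=\delta_S$. Then, for fixed $C$,
\begin{gather}
\|\nabla(S\K c)\|_0\lesssim\|c\|_{H^{-\delta}(\T)},\label{E1}\\
\|\nabla(S\K c)\|_{L^2(r<Ch)}+h^p\|\nabla^{p+1}(S\K c)\|_{L^2(r>h)}\lesssim h^\delta\|c\|_{L^2(\T)} .\label{E2}
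\end{gather}
If $c$ is a trigonometric polynomial of degree at most $L$, then
\begin{equation}\label{E3}
h^m\|\rho^{\,j-m-1/2}\nabla^j(P\K c)\|_0\lesssim h^{\min\{m,\,j+1/2\}}\|c\|_{H^{m-\delta}(\T)},\qquad1\le j\le m+1 .
\end{equation}
\end{lemma}
\begin{proof}
It suffices to estimate derivatives in the smooth coordinates $(s,z)$. The choice of the branch changes $S$ only by a sign, so Parseval's identity in $s$ reduces each bound to a single mode. On the support of $\chi_\ell$ we have $r\le R/\jl$ and
\[
|\partial_{s,z}^\alpha(S\chi_\ell)|\lesssim r^{\delta-|\alpha|},\qquad|\partial_{s,z}^\alpha(P\chi_\ell)|\lesssim\jl^{|\alpha|-\delta+1/2}.
\]
Integrating the square of the first bound against $r\,dr$ gives \eqref{E1} and \eqref{E2}, since $0<\delta<p$. For \eqref{E3} use the second bound. As $h\le\jl^{-1}$, the integral $\int_0^{R/\jl}\rho^{2j-2m-1}r\,dr$ is $O(\jl^{2m-2j-1})$ if $j\ge m$, and it is $O(h^{2j-2m+1})$ if $j\le m-1$.
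\end{proof}

\subsection{Stability of the reduced basis}

In each component of $Y_h$ we use the functions
\begin{equation}\label{basis}
h^{-1/2}N_i^a,\qquad E_{S,\ell}=h^{-\delta_S}(I-\Pi_h)(S\chi_\ell),\quad S\in\G_p,\ |\ell|\le L .
\end{equation}
They span the space, and the next lemma shows that they form a basis.

\begin{lemma}\label{stable}
If $v=v_a+\sum_{S,\ell}b_{S,\ell}E_{S,\ell}$ with $v_a\in V_h^a$, then
\[
\|\nabla v\|_0^2\simeq\|\nabla v_a\|_0^2+\sum_{S,\ell}|b_{S,\ell}|^2 .
\]
\end{lemma}
\begin{proof}
Put $b_S=\sum_\ell b_{S,\ell}e^{i\ell s}$, so that $v-v_a=\sum_Sh^{-\delta_S}(I-\Pi_h)(S\K b_S)$. Apply Lemma \ref{clement} with $l=1$ if $B_K$ meets $\{r\le h\}$, and with $l=p+1$ otherwise. By \eqref{E2},
\begin{equation}\label{upper}
\|\nabla(v-v_a)\|_0\lesssim\sum_S\|b_S\|_{L^2(\T)} .
\end{equation}
On the disc $D(s,Rh/4)$ we have $\K b_S=b_S(s)$. There $v$ is the sum of $\sum_Sh^{-\delta_S}b_S(s)S$ and a piecewise polynomial with a bounded number of pieces. Lemma \ref{slice} and integration in $s$ give $\sum_S\|b_S\|_{L^2(\T)}\lesssim\|\nabla v\|_0$. Together with \eqref{upper} and the triangle inequality, this proves both bounds.
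\end{proof}

\subsection{Approximation capability of $X_h$}

The next proof interpolates the smooth factor of a branch function and then lets $V_h^\Gamma$ correct the error. The correction is what makes $q<p$ possible.

\begin{lemma}\label{product}
Let $F\in\G_1$, $1\le m\le p$ and $d=\min\{m,q\}$. Let $w$ be smooth and supported in $\{r\le R/2\}$. Then there is $v\in V_h^\Gamma+FW_h^q$ with
\[
\|\nabla(Fw-v)\|_0\lesssim h^m\sum_{j=d+1}^{m+1}\|\rho^{\,j-m-1/2}\nabla^jw\|_0 .
\]
\end{lemma}
\begin{proof}
Let $w_h\in W_h^q$ be the nodal interpolant of $w$ of degree $d$, and let $e=w-w_h$. On an element $K$ the weight $\rho$ is comparable to a constant $\rho_K\ge h$. Put
\[
a_K=\sum_{j=d+1}^{m+1}\rho_K^{\,j-m-1/2}|w|_{H^j(K)} .
\]
We have $|e|_{H^j(K)}\lesssim h^{d+1-j}|w|_{H^{d+1}(K)}$ for $j\le d$, and $|e|_{H^j(K)}=|w|_{H^j(K)}$ for $j>d$. Hence
\begin{equation}\label{ebound}
\rho_K^{\,j-m-1/2}|e|_{H^j(K)}\lesssim a_K,\qquad0\le j\le m+1 .
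\end{equation}

Choose $C_1$ so large that $\{r\le C_1h\}$ contains every $\operatorname{supp}N_i$ that meets $\Gamma$ and whose node is not enriched. Let $\eta(r)$ vanish for $r\le C_1h$, equal one for $r\ge2C_1h$, and satisfy $|\nabla^j\eta|\lesssim\rho^{-j}$. Define $v_1\in V_h^\Gamma$ by nodal interpolation of the function $\eta Fe$. At an enriched node, the value for each side is computed with the smooth continuation of $F$ from that side.

On each side of the crack in $K$, the function $v_1$ is the Lagrange interpolant of $\eta F^\pm e$, where $\eta F^\pm$ is smooth on $K$ and $|\nabla^j(\eta F^\pm)|\lesssim\rho_K^{1/2-j}$. By Leibniz' rule and \eqref{ebound},
\[
\|\nabla(\eta Fe-v_1)\|_{L^2(K)}\lesssim h^m\sum_{j=0}^{m+1}\rho_K^{1/2-(m+1-j)}|e|_{H^j(K)}\lesssim h^ma_K .
\]

If $\eta\not\equiv1$ on $K$, then $\rho_K\simeq h$. The scaled embedding $H^2\subset L^\infty$ and \eqref{ebound} give $\|e\|_{L^\infty(K)}\lesssim h^{m-1}a_K$. Since $\|r^{-1/2}\|_{L^2(K)}\lesssim h$,
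\[
\|\nabla((1-\eta)Fe)\|_{L^2(K)}\lesssim h\|e\|_{L^\infty(K)}+h^{1/2}|e|_{H^1(K)}\lesssim h^ma_K .
\]
Take $v=Fw_h+v_1$ and sum the squares over $K$.
\end{proof}

\subsection{Error estimates}

Let $1\le m\le p$. In \eqref{decomp}, let $c_S^L$ be the Fourier partial sum of $c_S$ of degree $L$, and put
\[
u_I=\Pi_hu_0+\sum_{S\in\G_m}S\,\K c_S^L\ \in Y_h .
\]
We have $\|c_S-c_S^L\|_{H^{-\delta_S}}\lesssim h^m\|c_S\|_{H^{m-\delta_S}}$. Thus Theorem \ref{structure}, Lemma \ref{clement} and \eqref{E1} give
\begin{equation}\label{uI}
\|u-u_I\|_1\lesssim h^mM_m .
\end{equation}

\begin{theorem}\label{classical}
Let $p,q\ge1$, $1\le m\le p$ and $\nu=\min\{m,q+3/2\}$. The Galerkin solution $u_h\in X_h$ satisfies
\[
\|u-u_h\|_1\lesssim h^\nu M_m\qquad\mbox{and, under \eqref{H2},}\qquad\|u-u_h\|_0\lesssim h^{\nu+1}M_m .
\]
In particular, if $q\ge p-1$ and $M_p<\infty$, the errors are $O(h^p)$ and $O(h^{p+1})$.
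\end{theorem}
\begin{proof}
By \eqref{factor}, each singular term of $u_I$ has the form $Fw$ with $w=P\K c_S^L$ smooth. Apply Lemma \ref{product} and then \eqref{E3}. Since $\min\{m,j+1/2\}\ge\nu$ for $j\ge d+1$, we find $v\in X_h$ with $\|u_I-v\|_1\lesssim h^\nu M_m$. The first estimate follows from \eqref{uI} and C\'ea's lemma.

For the second, let $u^*$ solve \eqref{pde} with $f=u-u_h$ and $g=0$. By \eqref{H2} and the first estimate with $m=1$, its Galerkin approximation satisfies $\|u^*-u_h^*\|_1\lesssim h\|u-u_h\|_0$. Galerkin orthogonality gives
\[
\|u-u_h\|_0^2=\int_{\Omega_\Gamma}\sigma(u-u_h):\varepsilon(u^*-u_h^*)\lesssim h\|u-u_h\|_1\|u-u_h\|_0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{sharp}
Let $1\le q\le p-2$. There are constants $c,C>0$ such that
\[
\inf_{v\in X_h}\|u-v\|_1\ge c\,h^{q+3/2}\sum_{\delta_S=q+3/2}\|c_S\|_{L^2(\T)}-Ch^{q+2}M_{q+2} .
\]
For every crack and every $m\ge q+2$, there are data with $M_m<\infty$ for which the sum is nonzero.
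\end{theorem}
\begin{proof}
Use \eqref{slicewise} with $m=q+2$ and the Bramble--Hilbert lemma. On $D(s,Rh/4)$, the function $u$ equals $\sum_{S\in\G_{q+2}}c_S(s)S$ plus a polynomial of degree $q+2$, up to an error. The gradient of the error has $L^2$ norm at most $h^{q+2}\epsilon(s)$, where $\|\epsilon\|_{L^2(\T)}\lesssim M_{q+2}$. On each of a bounded number of pieces of this disc, $v\in X_h$ is a polynomial plus monomials of degree at most $q+1/2$. Apply Lemma \ref{slice}, with $\G'$ the monomials of degree $q+3/2$ in $\G_{q+2}$, and integrate in $s$. This gives the inequality.

For the last assertion, use the coordinates and the frame of the proof of Theorem \ref{structure}. The field $(0,0,\operatorname{Im}\xi^{q+3/2})$ solves \eqref{plane} with $A=A(s,0)$ and zero data. In the full problem, a term of degree $\delta$ with coefficients smooth in $s$ produces additional data $f$ of degrees at least $\delta-1$ and $G$ of degrees at least $\delta$. By Step 1 of Lemma \ref{planelem}, their leading parts are cancelled by a term of degree $\delta+1$, again with smooth coefficients. After finitely many corrections the data lie in $H^{m-1}\times H^m$. Multiplying by a cut-off function and integrating by parts, we obtain a solution of \eqref{pde} with $M_m<\infty$ whose leading term has degree $q+3/2$.
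\end{proof}

Every function in $Y_h$ is uniquely the sum of an element of $(V_h^a)^3$ and terms $S\K c_{S,h}$, $S\in\G_p$, where the $c_{S,h}$ are trigonometric polynomials of degree at most $L$.

\begin{theorem}\label{reduced}
Let $1\le m\le p$, and let $u_h\in Y_h$ be the Galerkin solution, with coefficients $c_{S,h}$.
\begin{enumerate}
\item[\rm(i)] We have $\|u-u_h\|_1\lesssim h^mM_m$ and, under \eqref{H2}, $\|u-u_h\|_0\lesssim h^{m+1}M_m$.
\item[\rm(ii)] For every $S\in\G_m$, we have $\|c_S-c_{S,h}\|_{L^2(\T)}\lesssim h^{m-\delta_S}M_m$. In particular, the stress intensity factors converge in $L^2(\Sigma)$ with order $m-1/2$.
\item[\rm(iii)] There are $3p(p+3)(2L+1)=O(h^{-1})$ front unknowns. In the basis \eqref{basis}, the stiffness matrix has condition number $O(h^{-2})$ and $O(h^{-3})$ nonzero entries.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from \eqref{uI}, C\'ea's lemma and the duality argument above.

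For (ii), apply Lemma \ref{stable} to $u_h-u_I$. It gives
\[
h^{\delta_S}\|c_{S,h}-c_S^L\|_{L^2(\T)}\lesssim\|u_h-u_I\|_1\lesssim h^mM_m .
\]
Moreover, $\|c_S-c_S^L\|_{L^2(\T)}\lesssim h^{m-\delta_S}M_m$ by \eqref{decomp}.

For (iii), let $v_a=\sum\mathrm x_ih^{-1/2}N_i^a$. Then \eqref{agg} and Poincar\'e's inequality give $h^2|\mathrm x|^2\lesssim\|\nabla v_a\|_0^2\lesssim|\mathrm x|^2$. By Lemma \ref{stable} and Korn's inequality, the spectrum of the stiffness matrix lies in $[ch^2,C]$. The function $E_{S,\ell}$ is supported in $\{r\lesssim\jl^{-1}\}$, so it interacts with $O(h^{-3}\jl^{-2})$ of the $N_i^a$. The sum over $\ell$ is $O(h^{-3})$. The block of the $N_i^a$ has $O(h^{-3})$ nonzero entries, and the block of the $E_{S,\ell}$ has $O(h^{-2})$.
\end{proof}

We close with the scope of these results. The same proofs cover curved cracks in the plane, on deleting the variable $s$ and reading $\K c=\chi(r)c$. They also cover the scalar operator $-\nabla\cdot(\alpha\nabla u)$ with smooth $\alpha>0$. There the argument of Lemma \ref{formal} applies to $U$ alone and gives $a\ge0$, so the first two functions in \eqref{branch} suffice. Identity \eqref{laplace} depends on the use of exact Euclidean polar coordinates, and we make no claim for approximate ones. Quadrature errors, anisotropic materials, and fronts that have corners or reach $\partial\Omega$ are not treated.

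\begin{thebibliography}{99}\small
\bibitem{ACB} K. Agathos, E. Chatzi and S. P. A. Bordas, Stable 3D extended finite elements with higher order enrichment for accurate non planar fracture, \emph{Comput. Methods Appl. Mech. Engrg.} 306 (2016).
\bibitem{AITY} D. D. Ang, M. Ikehata, D. D. Trong and M. Yamamoto, Unique continuation for a stationary isotropic Lam\'e system with variable coefficients, \emph{Comm. Partial Differential Equations} 23 (1998).
\bibitem{BaBa} I. Babu\v ska and U. Banerjee, Stable generalized finite element method (SGFEM), \emph{Comput. Methods Appl. Mech. Engrg.} 201--204 (2012).
\bibitem{BVM} S. Badia, F. Verdugo and A. F. Mart\'in, The aggregated unfitted finite element method for elliptic problems, \emph{Comput. Methods Appl. Mech. Engrg.} 336 (2018).
\bibitem{Bechet} E. B\'echet, H. Minnebo, N. Mo\"es and B. Burgardt, Improved implementation and robustness study of the X-FEM for stress analysis around cracks, \emph{Int. J. Numer. Methods Engrg.} 64 (2005).
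\bibitem{BB} T. Belytschko and T. Black, Elastic crack growth in finite elements with minimal remeshing, \emph{Int. J. Numer. Methods Engrg.} 45 (1999).
\bibitem{BPD} M. H. C. Bento, S. P. B. Proen\c ca and C. A. Duarte, Well-conditioned and optimally convergent second-order Generalized/eXtended FEM formulations for linear elastic fracture mechanics, \emph{Comput. Methods Appl. Mech. Engrg.} 394 (2022).
\bibitem{BHLZ} E. Burman, P. Hansbo, M. G. Larson and S. Zahedi, Cut finite element methods, \emph{Acta Numer.} 34 (2025).
\bibitem{CLR} E. Chahine, P. Laborde and Y. Renard, Crack tip enrichment in the XFEM using a cutoff function, \emph{Int. J. Numer. Methods Engrg.} 75 (2008).
\bibitem{CJKLZ} P. Ciarlet Jr., B. Jung, S. Kaddouri, S. Labrunie and J. Zou, The Fourier singular complement method for the Poisson problem. Part I: prismatic domains, \emph{Numer. Math.} 101 (2005).
\bibitem{CDD} M. Costabel, M. Dauge and R. Duduchava, Asymptotics without logarithmic terms for crack problems, \emph{Comm. Partial Differential Equations} 28 (2003).
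\bibitem{CZBB} C. Cui, Q. Zhang, U. Banerjee and I. Babu\v ska, Stable generalized finite element method (SGFEM) for three-dimensional crack problems, \emph{Numer. Math.} 152 (2022).
\bibitem{Dauge} M. Dauge, \emph{Elliptic Boundary Value Problems on Corner Domains}, Lecture Notes in Math. 1341, Springer, 1988.
\bibitem{DS} D. De Silva and O. Savin, $C^\infty$ regularity of certain thin free boundaries, arXiv:1402.1098.
\bibitem{Don} S. Donaldson, Deformations of multivalued harmonic functions, arXiv:1912.08274.
\bibitem{FGW} G. J. Fix, S. Gulati and G. I. Wakoff, On the use of singular functions with finite element approximations, \emph{J. Comput. Phys.} 13 (1973).
\bibitem{HH} A. Hansbo and P. Hansbo, An unfitted finite element method, based on Nitsche's method, for elliptic interface problems, \emph{Comput. Methods Appl. Mech. Engrg.} 191 (2002).
\bibitem{Laborde} P. Laborde, J. Pommier, Y. Renard and M. Sala\"un, High-order extended finite element method for cracked domains, \emph{Int. J. Numer. Methods Engrg.} 64 (2005).
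\bibitem{MDB} N. Mo\"es, J. Dolbow and T. Belytschko, A finite element method for crack growth without remeshing, \emph{Int. J. Numer. Methods Engrg.} 46 (1999).
\bibitem{MGB} N. Mo\"es, A. Gravouil and T. Belytschko, Non-planar 3D crack growth by the extended finite element and level sets. Part I: Mechanical model, \emph{Int. J. Numer. Methods Engrg.} 53 (2002).
\bibitem{Musk} N. I. Muskhelishvili, \emph{Some Basic Problems of the Mathematical Theory of Elasticity}, Noordhoff, 1953.
\bibitem{NRC} S. Nicaise, Y. Renard and E. Chahine, Optimal convergence analysis for the extended finite element method, \emph{Int. J. Numer. Methods Engrg.} 86 (2011).
\bibitem{PDJG} J. P. Pereira, C. A. Duarte, X. Jiao and D. Guoy, Generalized finite element method enrichment functions for curved singularities in 3D fracture mechanics problems, \emph{Comput. Mech.} 44 (2009).
\bibitem{SZ} L. R. Scott and S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, \emph{Math. Comp.} 54 (1990).
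\bibitem{ShenLew} Y. Shen and A. Lew, Stability and convergence proofs for a discontinuous-Galerkin-based extended finite element method for fracture mechanics, \emph{Comput. Methods Appl. Mech. Engrg.} 199 (2010).
\bibitem{WXX} F. Wang, Y. Xiao and J. Xu, High-order extended finite element methods for solving interface problems, arXiv:1604.06171.
\bibitem{ZG} Y. C. Zhou and V. Gupta, Interface formulation and high order numerical solutions of PDEs with low regularity, arXiv:1611.09021.
\end{thebibliography}

\end{document}
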